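# Gravi-Bursts Revisited: Bounds for the Full Kaluza-Klein Tower and Any Neutrino Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ultra high energy neutrinos can annihilate on relic neutrinos into the Kaluza-Klein gravitons of the Randall-Sundrum (RS) model. The rate of these gravi-bursts has so far been estimated only for a truncated tower and a power-law flux. We sum the entire tower with its widths and mixing. We derive a ceiling on the cross section and a sum rule limiting its integral, neither of which needs a cutoff. We then bound from below two Standard Model (SM) processes induced by the same neutrinos. For any neutrino spectrum, unclustered relics, and collider-allowed points with $0.05\le k/\overline M_{Pl}\le1$, the gravi-burst rate is less than 8% of the SM burst rate. It stays below the SM rate for any relic overdensity, and down to $k/\overline M_{Pl}=0.01$. No choice of flux can therefore restore a graviton-dominated burst signal.

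## 1 Introduction

The microwave background makes the universe opaque to nucleons and nuclei near $10^{20}$ eV, as Greisen, Zatsepin and Kuzmin (GZK) realized in 1966 [1]. Neutrinos escape this limitation. They can arrive from great distances and annihilate on nearby relic neutrinos at the $Z$ pole, producing a $Z$-burst [2].

Davoudiasl, Hewett and Rizzo (DHR) extended this idea to the Kaluza-Klein (KK) gravitons of the RS model [3,4]. They took a flux falling as $E^{-\lambda/2}$ and normalized it by attributing the observed super-GZK events to $Z$-bursts. They integrated the cross section numerically up to four times the lightest graviton mass, $m_1$. The absence of "ultra-GZK" events, above $10^{21}$ eV, then excluded part of the RS parameter space. For hard spectra their projected reach rivaled that of the LHC.

Since then the flux suppression has been observed [5], and radio searches have ruled out the $Z$-burst normalization [6]. The LHC has pushed $m_1$ to several TeV [7–10]. These developments do not settle whether gravi-bursts could stand out. A heavier graviton is excited by neutrinos of $10^{26}$ eV or more, whose flux need not be related to that at the $Z$ pole. Moreover, the narrow-width sum over the tower diverges for all three slopes used by DHR. The later discussions of neutrino annihilation through gravitons that we know of also assume a particular flux [11].

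In this paper we remove both the assumed spectrum and the truncation. We do not obtain a cosmic ray limit stronger than the LHC's. We show instead that, in the region the LHC leaves open, gravi-bursts are outnumbered by SM bursts whatever the flux.

Several ingredients are known. The spin-2 amplitude matrix and its resummation are due to Han and Willenbrock, following Tomboulis [12]. Unitarity has been applied to KK towers [13] and to exotic neutrino cross sections [14], and Bessel-function sums over the tower appear in Ref. [15]. The SM cross sections we need were computed by Roulet [16] and Seckel [17]. To our knowledge the bounds (7), (8), (10), (14) and (16) below are new.

Section 2 derives the bounds on the graviton and SM rates. Section 3 combines them with collider data, and Section 4 gives our conclusions.

## 2 The Burst Rates

Consider a neutrino of energy $E$ in a definite mass eigenstate. Let $n_\nu=\eta n_0$ be the density of relic antineutrinos of that eigenstate with the spin needed for annihilation, where $n_0=3n_\gamma/22=56\ {\rm cm}^{-3}$. Without clustering, $\eta=1$ for Majorana relics and $\eta=1/2$ for nonrelativistic Dirac relics. All $\nu\bar\nu$ cross sections below refer to this helicity configuration. Note that $1\ {\rm TeV}^{-2}=389$ pb.

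For relics at rest, $s=2m_\nu E$. With a flux proportional to $E^{-\lambda/2}$, the yield of a process relative to hadronic $Z$-bursts is [3]

$$
R(\lambda)=\frac{1}{M_Z^2\langle\sigma\rangle_Z}\int ds\,\sigma(s)\left(\frac{M_Z^2}{s}\right)^{\lambda/2},\qquad
M_Z^2\langle\sigma\rangle_Z=\frac{4\pi G_FM_Z^2B_h^Z}{\sqrt2}=0.603, \tag{1}
$$

where $B_h^Z=0.70$ is the hadronic branching fraction.

We take the RS model with the SM on the TeV brane and $c=k/\overline M_{Pl}$ between 0.01 and 1. Each KK graviton couples to the stress tensor with strength $1/\Lambda_\pi$. The masses are $m_n=x_nc\Lambda_\pi$, where $J_1(x_n)=0$ and $x_1=3.832$ [18]. Exchange of the tower is governed by

$$
S(s)=\int\frac{d\rho(m^2)}{m^2-s-i0},\qquad d\rho=\frac1{\Lambda_\pi^2}\sum_n\delta(m^2-m_n^2)\,dm^2 . \tag{2}
$$

Since $\sum x_n^{-2}=1/8$, its low energy value is

$$
S_0\equiv S(0)=\frac{x_1^4c^2}{8m_1^4}\equiv\frac{4\pi}{M_S^4},\qquad\text{so that}\qquad m_1=1.21\sqrt c\,M_S . \tag{3}
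$$

Here $M_S$ is the contact interaction scale in the convention of Ref. [19].

Neglecting SM masses, the $J=2$ partial wave between two-body channels $i$ and $j$ factorizes as $a_{ij}=\sqrt{b_ib_j}\,f(s)$ [12]. A real scalar, a Weyl fermion and a gauge boson have $b_i$ in the ratio $1:3:12$. The SM total is $4+45\cdot3+12\cdot12=283$, so $b_\nu=3/283$. Summing the absorptive parts of SM loops to all orders gives

$$
f=\frac{K}{1-iK},\qquad K=\beta s^2S(s),\qquad \beta=\frac{283}{960\pi}. \tag{4}
$$

Near an isolated pole this is a Breit-Wigner amplitude with the usual width $\Gamma_n=\beta m_n^3/\Lambda_\pi^2$. Unlike a sum of such amplitudes, it includes the mixing between levels and remains unitary when they overlap. The optical theorem then gives the gravi-burst cross section,

$$
\sigma_G(s)=\frac As\,g(s),\qquad g={\rm Im}f,\qquad A=80\pi b_\nu=\frac1{4\beta}=2.664 . \tag{5}
$$

This counts invisible final states too, which is conservative for an upper bound. Setting $x=x_1\sqrt s/m_1$ and using $\sum_n(x_n^2-x^2)^{-1}=J_2(x)/[2xJ_1(x)]$, we obtain the whole tower in closed form:

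$$
g=\frac{\beta^2c^4x^6J_2^2(x)}{4J_1^2(x)+\beta^2c^4x^6J_2^2(x)} . \tag{6}
$$

Two approximations have been made. First, Eq. (4), like the Breit-Wigner treatment, omits the real part of the loop, which depends on counterterms. Including it shifts $1/f$ by a real number $\delta$. The unitarity bound $g\le1$ is unaffected. Because $|1/f|\ge1$, the value of $g$ changes by at most a factor $(1+|\delta|)^2$.

Second, we keep only the graviton exchange term. Its interference with $Z$ exchange integrates to zero over angles. Its interference with $t$-channel electroweak exchange is of higher order in the gauge coupling than the peak value $A/s$.

We can now bound the cross section at every energy. For $s\ge m_1^2$, unitarity gives $\sigma_G\le A/m_1^2$. For $s<m_1^2$, $K$ is real and

$$
0<K\le\bar K\equiv\frac{\beta s^2S_0}{1-s/m_1^2},\qquad g=\frac{K^2}{1+K^2}\le\min\left(1,\frac K2\right).
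$$

The quantity $z=g/s$ satisfies $s\le1/z$, and hence

$$
z=\frac g{m_1^2}+\frac gs\left(1-\frac s{m_1^2}\right)\le\frac1{m_1^2}+\frac{\beta S_0s}2\le\frac1{m_1^2}+\frac{\beta S_0}{2z}.
$$

Solving this quadratic inequality, with $2\beta S_0m_1^4=5.06c^2$, we find for all $s$

$$
\sigma_G(s)\le\sigma_{\max}=\frac A{m_1^2}\,\frac{1+\sqrt{1+5.06c^2}}2 . \tag{7}
$$

The value $A/m_1^2$ is attained on the first resonance, so for $c\le0.2$ this is within 5% of the true maximum. As an example, $c=0.1$ and $m_1=4.78$ TeV give $\sigma_{\max}=46$ pb.

Next we limit the range of energies over which the cross section can be large. With $v=1/s^2$, we will show that

$$
\int_0^\infty g\,dv\le\frac{9\pi}2\beta S_0\equiv\frac1{M_*^4},
\qquad\text{equivalently}\qquad
\int_0^\infty\frac{\sigma_G}{s^2}\,ds\le\frac94\,\frac{\pi^2}{M_S^4}. \tag{8}
$$

Numerically $M_*=0.495M_S$. For infinitely narrow resonances the second integral equals $\pi^2/M_S^4$, which is the familiar forward dispersion relation [20]. Equation (8) says that widths and overlaps of any size raise it by at most a factor $9/4$. The proof uses only $d\rho\ge0$ and $S_0<\infty$.

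We begin by writing $K=K_1-P$, where

$$
K_1=\beta s^2[S(s)+S(-s)]=2\beta\int\frac{d\rho/m^2}{v-m^{-4}},\qquad
0\le P=\beta s^2S(-s)\le\frac{\beta S_0}v . \tag{9}
$$

The physical region is approached from the lower half $v$ plane, where $K_1$ is analytic and ${\rm Im}K_1\ge0$. There $f_1=K_1/(1-iK_1)$ is also analytic, with $|f_1|\le1$ and $g_1\equiv{\rm Im}f_1\ge0$. Poisson's formula gives

$$
Y\,{\rm Im}f_1(-iY)=\frac1\pi\int_{-\infty}^\infty\frac{Y^2g_1(v)}{v^2+Y^2}\,dv .
$$

As $Y\to\infty$ the left side tends to $2\beta S_0$. Therefore $\int_0^\infty g_1\,dv\le2\pi\beta S_0$. For $g_P\equiv P^2/(1+P^2)$, Eq. (9) gives directly $\int_0^\infty g_P\,dv\le\pi\beta S_0/2$.

To combine the two pieces, note that for any $K=K_R+iK_I$ with $K_I\ge0$,

$$
\sqrt g=\frac T{\sqrt{1+T^2}},\qquad T^2=K_I+\frac{K_R^2}{1+K_I}.
$$

Shifting $K_R$ by $P$ changes $T$ by at most $P$. The function $T/\sqrt{1+T^2}$ is increasing, concave and zero at the origin, so $\sqrt g\le\sqrt{g_1}+\sqrt{g_P}$. Minkowski's inequality now yields

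$$
\int_0^\infty g\,dv\le\left(\sqrt{2\pi\beta S_0}+\sqrt{\pi\beta S_0/2}\right)^2=\frac{9\pi}2\beta S_0,
$$

which proves Eq. (8).

This controls the yield (1). In the narrow-width approximation level $n$ contributes in proportion to $m_n^{2-\lambda}$, and the sum diverges for $\lambda\le3$. With Eq. (5), however,

$$
\int ds\,\sigma_G\,s^{-\lambda/2}=\frac A2\int dv\,g\,v^{\lambda/4-1}.
$$

For $0<\lambda\le4$ the weight does not increase with $v$. Given $g\le1$ and Eq. (8), the integral is therefore largest when $g=1$ on $0<v<M_*^{-4}$ and $g=0$ elsewhere. The full tower thus obeys

$$
R_G(\lambda)\le\frac{8.84}\lambda\left(\frac{M_Z}{M_*}\right)^\lambda,\qquad0<\lambda\le4 . \tag{10}
$$

We turn to the SM. The background considered by DHR was $\nu\bar\nu\to$ hadrons. Two other reactions have cross sections that remain constant at high energy.

The first is $\nu\bar\nu\to\ell^-\ell'^+$ by $W$ exchange [16]. Summed over final flavors,

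$$
\frac{d\sigma}{dt}=\frac{2G_F^2M_W^4}{\pi}\,\frac{(1+t/s)^2}{(t-M_W^2)^2}.
$$

Above the $Z$ pole, $Z$ exchange interferes constructively, so dropping it gives a lower bound. With $y=s/M_W^2$,

$$
\sigma_\ell=\sigma_\infty\,\phi(y),\qquad
\phi=\int_0^y\frac{(1-\tau/y)^2}{(1+\tau)^2}d\tau=1+\frac2y-\frac{2(1+y)\ln(1+y)}{y^2}, \tag{11}
$$

where $\sigma_\infty=2G_F^2M_W^2/\pi=0.559\ {\rm TeV}^{-2}$. The integral shows that $\phi$ increases with $y$, and rescaling $\tau$ by $y$ shows that $\phi/y$ decreases. We have $\phi>0.94$ at $\sqrt s=1$ TeV and $\phi>0.98$ at 2 TeV.

The second reaction is $\nu\gamma\to\ell W$ on the microwave background. Its cross section is [17]

$$
\frac{\sigma_W}{\sigma_0}=\left(1-\frac1y\right)\left(1+\frac{2-\ln y}{y^2}\right)+\frac1{2y}\left(1-\frac2y+\frac2{y^2}\right)\ln\frac{M_W^2(y-1)^2}{m_\ell^2\,y}, \tag{12}
$$

where $\sigma_0=2\sqrt2\,\alpha G_F=0.2407\ {\rm TeV}^{-2}$ for $\alpha=1/137$.

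Because $(\ln y-2)/y\le e^{-3}$, the first term is at least $1-1.05/y$. In the second term, $1-2/y+2/y^2\ge1/2$, and for $y\ge5/4$ the logarithm exceeds 4.6 even for the $\tau$. That term is thus at least $1.15/y$. It follows that $\sigma_W\ge\sigma_0$ for all flavors when $y\ge5/4$.

For photons of energy $\omega$, this condition can be met when $\omega>\omega_0=5M_W^2/16E$. Averaging the flux factor $1-\cos\theta$ over directions, with the condition imposed, gives $1-\omega_0^2/\omega^2$. Integrating over the Planck spectrum, we find that the rate per neutrino satisfies

$$
\Gamma_W\ge n_\gamma\sigma_0\,w(a),\qquad
w(a)=\frac1{\zeta(3)}\sum_{j\ge1}\frac{(1+ja)e^{-ja}}{j^3},\qquad
a=\frac{\omega_0}{T_\gamma}=\frac{8.6\times10^{24}\ {\rm eV}}E . \tag{13}
$$

For $E\ge E_0=2\times10^{25}$ eV the first four terms already give $w>0.88$. Hence $\Gamma_W\ge(n_\nu/\eta)\times1.55\ {\rm TeV}^{-2}$ at these energies.

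## 3 Analysis

At 95% CL, the CMS dilepton search requires $m_1>2.47\,(4.16,\,4.78)$ TeV for $c=0.01\,(0.05,\,0.1)$ [7]. The diphoton search requires $m_1>5.6$ TeV for $c=0.2$ [8]. We make the usual assumption that a mass excluded at one coupling remains excluded at larger ones. Stronger mass limits, such as those from the newest data [9] or from combined fits [10], only tighten our results.

We take the relics to be isotropic, with energy plus momentum below 0.1 eV. This accommodates the heaviest state, of mass about 0.05 eV, in a hierarchical spectrum. Their distribution is otherwise arbitrary. We work in TeV units and divide the $\nu\bar\nu$ collisions at $s=4$.

For $s\le4$ we use $\sigma_G\le A\bar K^2/s$. Since $\bar K^2/s^2$ increases with $s$ and $\sigma_\ell/s$ decreases, the resulting bound on $\sigma_G/\sigma_\ell$ is weakest at $s=4$. There

$$
\bar K=\frac{40.5\,c^2}{m_1^2(m_1^2-4)}<0.048
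$$

throughout the allowed region. These collisions therefore have $\sigma_G/\sigma_\ell<0.003$.

Collisions with $s>4$ require $E>E_0$. Let $n'\le n_\nu$ be the flux-weighted density of the relics taking part in them. Their gravi-burst rate is at most $n'\sigma_{\max}$, and their lepton pair rate is at least $0.54\,n'$. The same neutrino produces $W$ bosons at a rate of at least $1.55\,n'/\eta$.

Adding the two classes of collisions, we arrive at our main result:

$$
\Gamma_G(E)\le\epsilon\,\bigl[\Gamma_\ell(E)+\Gamma_W(E)\bigr],\qquad
\epsilon=\max\left\{0.003,\ \frac{\sigma_{\max}}{(0.54+1.55/\eta)\ {\rm TeV}^{-2}}\right\}. \tag{14}
$$

The inequality holds for each energy above the $Z$ region, and for each direction, position and mass eigenstate. It therefore survives integration against any neutrino flux, including a line tuned to a KK resonance. The lighter neutrino states need no separate treatment. Table 1 lists the values.

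| Range of $c$ | $m_1$ above (TeV) | $\sigma_{\max}$ (TeV$^{-2}$) | $\epsilon$ for $\eta\le1$ | $\epsilon$ for any $\eta$ |
|---|---|---|---|---|
| 0.01–0.05 | 2.47 | 0.438 | 0.21 | 0.82 |
| 0.05–0.1 | 4.16 | 0.156 | 0.075 | 0.29 |
| 0.1–0.2 | 4.78 | 0.122 | 0.059 | 0.23 |
| 0.2–1 | 5.6 | 0.147 | 0.071 | 0.28 |

*Table 1: Upper bounds on the ratio of gravi-bursts to SM bursts for an arbitrary spectrum.*

To use the sum rule we also need a lower limit on $M_S$. For $c\le0.2$, Table 1 and Eq. (3) give $M_S>8.8$ TeV. At larger $c$ the resonances are broad, and contact interaction searches become relevant [18]. CMS finds $M_S>9.3$ TeV from diphotons [8] and $M_S>13.4$ TeV from dijets [21]. The diphoton signal involves only the $s$ channel, so we can check whether the large widths weaken it.

Let $S_x=4\pi/(9.3\ {\rm TeV})^4$, $p=S_x/S(s)$ and $q=\beta s^2S_x$. Resummation replaces $S_x$ by $S_x/(p-iq)$. The $gg\to\gamma\gamma$ rate is then multiplied by $1/(p^2+q^2)$. For quarks of charge $Q$, the factor $1+r$ multiplying the SM amplitude [19] becomes $1+r/(p-iq)$, where $r=q\sin^2\theta/(8\beta e^2Q^2)$. The CMS rapidity cuts imply $\sin^2\theta>0.074$, so $r>2q$.

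For $0\le p\le1$, both rates are at least as large as the excluded ones if $p^2+q^2\le(r+2p)/(r+2)$. The right side grows with $r$, so it suffices that

$$
p(1-p)+q(1-p^2)-q^2(1+q)\ge0 . \tag{15}
$$

Suppose that $M_S\le9.3$ TeV, $c\le1$ and $s<m_1^2$. Jensen's inequality and $\sum x_n^{-4}=1/192$ give $S\ge S_0/(1-x^2/24)$. Since $q\le\beta x^4/8$, we have $0\le p\le1-0.38\sqrt q$.

The left side of Eq. (15) is concave in $p$, so only the endpoints need checking. For $q\le1/2$ it equals $q(1-q-q^2)\ge0$ at the lower endpoint. At the upper one it is at least $0.27q^{1/2}+0.65q^{3/2}-1.5q^2\ge0$. The RS rate is thus no smaller than the excluded rate anywhere in the acceptance, for $\sqrt s\le\min(m_1,\,7.5\ {\rm TeV})$.

This supports reading the diphoton limit as $m_1\gtrsim11\sqrt c$ TeV, beyond the couplings covered by the resonance searches. It is a reinterpretation and not a proved exclusion, since we have neither controlled higher masses nor repeated the fit. We adopt the weaker value $M_S>8.8$ TeV for all $c$, so that $M_*>4.35$ TeV. Equation (14) and Table 1 do not depend on this step.

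Now suppose that the relics are at rest with $\eta\le1$. Let the flux be any non-increasing function of energy above the DHR threshold, $\sqrt s=300$ GeV. Such a flux is a positive superposition of flat spectra, each ending at some $s'$, so it is enough to treat one of these. The case $s'\le4$ was covered above. For $s'>4$, the maximization that led to Eq. (10) gives

$$
\int_0^{s'}\sigma_G\,ds\le\frac A2\ln\left(1+\frac{s'^2}{M_*^4}\right)\le\min\left(0.0038\,s'^2,\ 0.058\,s'\right),
$$

where we used $\ln(1+\xi^2)\le\min(\xi^2,\,0.81\xi)$.

By Eqs. (11) and (13), the corresponding SM integral is at least $D=1.57+2.09(s'-4)$. The quadratic bound lies below $0.04D$ at $s'=4$ and at $s'=15$, and by convexity also between them. The linear bound lies below $0.04D$ for $s'\ge15$. The numbers of bursts therefore satisfy

$$
N_G<0.04\,N_{SM} \tag{16}
$$

for every non-increasing spectrum, including at the smallest couplings.

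Table 2 specializes to the power laws used by DHR. The first row is Eq. (10). The second counts only hadronic decays of the $W$ bosons from Eq. (13), with branching fraction 0.67. It assumes $m_\nu=0.05$ eV and is integrated from $E_0$ to $10^{28}$ eV. For $\eta\le1$, the entire tower adds at most about 2% even to this purely hadronic background.

| | $\lambda=1$ | $\lambda=2$ | $\lambda=3$ |
|---|---|---|---|
| $R_G$, upper bound | 0.19 | $2.0\times10^{-3}$ | $2.8\times10^{-5}$ |
| $\eta R_W$, lower bound | 9.4 | $8.9\times10^{-2}$ | $1.7\times10^{-3}$ |

*Table 2: Gravi-burst and hadronic $W$ yields per hadronic $Z$-burst.*

These results count bursts, whereas an observatory counts their products. Suppose that a gravi-burst yields at most $\kappa$ times as many detected events as an average SM burst at the same energy and position. The factor $\kappa$ depends on fragmentation and propagation, and we have not computed it. It can exceed unity, since graviton jets have a higher multiplicity than $W$ decays.

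A null search rejects an RS point and its assumed flux at 95% CL when three events are expected. By Eq. (14), the SM alone then predicts at least $3/(1+\kappa\epsilon)$ events. For $\epsilon=0.08$ and $\kappa=1\,(10)$, the same flux is already rejected at 93% (81%) CL with no gravitons at all. Such a search therefore mainly constrains the flux. Direct decays to photon pairs, proposed by DHR as a distinctive signature, occur at no more than $12\epsilon/283$ of the SM burst rate.

Finally, consider models with SM fields in the bulk, which DHR left open. The couplings are no longer universal, and KK excitations of the $Z$ appear. The inelastic cross section in partial wave $J$ is nevertheless at most $4\pi(2J+1)/s$. We may use this in place of $\sigma_{\max}$ in Eq. (14), with $\eta\le1$. A resonance of spin $J$ heavier than $2.5\sqrt{2J+1}$ TeV then cannot exceed the SM burst rate at its peak, whatever its couplings. Lighter states require a model-dependent analysis.

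## 4 Conclusions

We have replaced the truncated, power-law estimate of gravi-bursts by bounds that cover the whole KK tower and any neutrino spectrum. They rest on three inputs: (*i*) the resummed $s$-channel amplitude (4), with SM processes at lowest order; (*ii*) isotropic relics with energy plus momentum below 0.1 eV; and (*iii*) the collider limits as applied in Section 3. Other gravitational processes, such as real graviton emission and black hole formation, are not covered.

The cross section never exceeds the ceiling (7), and its integral obeys the sum rule (8). The same neutrinos necessarily make lepton pairs on the relic neutrinos and $W$ bosons on the microwave background. As a result, gravi-bursts are rarer than SM bursts throughout the allowed region, for any flux and any relic overdensity.

Without clustering, the ratio is below 8% for $c\ge0.05$. Given $M_S>8.8$ TeV, it is below 4% at all couplings considered if the spectrum is non-increasing. Should bursts from neutrinos above $10^{25}$ eV ever be seen, most of them will be of SM origin even if the RS model is correct.
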